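\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The order of Runge--Kutta methods away from the boundary in nonlinear parabolic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear parabolic problems with a time-independent operator, Runge--Kutta methods are known to keep their classical order $p$ in the interior of the domain. We determine what remains of this property for non-autonomous and nonlinear Dirichlet problems. For strongly A-stable methods which satisfy the simplifying conditions $C(q)$ and $D(\zeta)$, the interior order is at least $\min\{p,\,q+\zeta+5/2,\,2q+\kappa\}$, where $\kappa=1$ for fully nonlinear, $\kappa=3/2$ for quasilinear and $\kappa=\infty$ for linear equations. In particular, all Radau and Lobatto IIIC methods keep their classical order. The new exponents are attained, so that order reduction is in general not confined to a boundary layer. For example, the standard L-stable SDIRK method of order $4$ has interior order exactly $7/2$ on a linear convection-diffusion equation.
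\end{abstract}

\section{Introduction}

Implicit Runge--Kutta methods lose accuracy when they are applied to parabolic initial boundary value problems. In norms over the whole domain, their order is governed by the stage order $q$ and not by the classical order $p$ \cite{OR,LO93}. However, Lubich and Ostermann \cite{LOint} proved for linear equations with a time-independent operator that order $p$ is kept on interior subdomains. The usual picture of order reduction is therefore that of a boundary layer of width $\sqrt{k}$, where $k$ is the stepsize, outside of which the method behaves as for a nonstiff problem \cite{HV,RSSZ}.

To our knowledge, it has remained open whether this picture is correct when the operator depends on time or on the solution. We show that it is correct for the Radau and Lobatto IIIC families, even for fully nonlinear equations, and false in general, even for linear ones. More precisely, we prove that the interior error is $O(k^{p^*})$ with
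$$
p^*=\min\{p,\;q+\zeta+5/2,\;2q+\kappa\},
$$
where $\zeta$ is the index of Butcher's condition $D(\zeta)$ and $\kappa\in\{1,3/2,\infty\}$ depends on the type of equation. The second exponent comes from the interaction of the boundary layer with that of the adjoint problem, and the third one from the interaction of the layer with itself. We compute the leading term of both effects for model problems and show that neither exponent can be increased.

Several analyses of these methods for nonlinear equations are available. Quasilinear problems are studied in \cite{LO95}, fully nonlinear ones in \cite{OT}, and estimates in $W^{1,\infty}$ and in the energy norm are derived from maximal regularity in \cite{KuLL}. These are bounds over the whole domain, and their order exceeds $q$ at most by a fixed amount. For the $s$-stage Radau IIA method, for instance, \cite{KuLL} gives the orders $s$ and $s+1$, whereas the interior order turns out to be $2s-1$. Other authors remove order reduction by changing the boundary values of the stages \cite{Al,AC} or by designing special methods \cite{RSSZ,RBSS}. Here neither the method nor its boundary values are modified.

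Our proof borrows from several places. We compare with stages which are expanded in powers of $k$ without regard to the boundary, as is done for linear problems in \cite{Al,AC,RSSZ}, and the layer profile of Section 6 is akin to those in \cite{RSSZ}. Stability rests on the discrete maximal regularity of \cite{KLL}. Duality and the passage from weak to interior norms are classical tools for Galerkin methods \cite{NS,Th}, and adjoint Runge--Kutta stages are familiar from optimal control \cite{Ha}. The main new step is formula (\ref{repr}), in which the order conditions cancel all the contributions of the boundary except the two interactions above.

Section 2 fixes the hypotheses. In Section 3 we study the local errors of the method and of its adjoint when the boundary conditions are ignored. Section 4 proves that the numerical solution exists and bounds its boundary layer. The interior estimate is obtained in Section 5, and Section 6 is devoted to the examples which show that it is sharp.

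\section{Preliminaries}

Let $\Omega\subset\mathbb{R}^d$ be a bounded domain with smooth boundary and outer normal $\nu$. We write $\D v=(v,\nabla v,\nabla^2v)$ and $F(t,v)(x)=f(t,x,\D v(x))$, and we consider
\begin{equation}\label{ibvp}
u'(t)=F(t,u(t)),\qquad u(t)|_{\partial\Omega}=g(t),\qquad u(0)=u_0,\qquad 0\le t\le T.
\end{equation}
The linearization of $F$ at a smooth function $v$ can be written as
$$
F'(t,v)w=\nabla\cdot(M\nabla w)+\beta\cdot\nabla w+\gamma w,
$$
with a symmetric matrix $M$ and coefficients which depend on $t$ and $v$. We put $L(t)=F'(t,u(t))$ and assume the following.
\begin{enumerate}
\item[(A1)] The function $f$ is real and $C^\infty$, and $u\in C^\infty(I\times\overline\Omega)$ satisfies the equation and the boundary condition on an open interval $I\supset[0,T]$.
\item[(A2)] The matrix $M$ of $L(t)$ is positive definite on $I\times\overline\Omega$.
\end{enumerate}
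The larger interval $I$ just allows for nodes outside $[0,1]$. The equation is called linear if $f$ is affine in $\D v$, and quasilinear if it is affine in $\nabla^2v$. If $*$ denotes the formal adjoint and $(\cdot,\cdot)$ the product of $L^2(\Omega)$, Green's formula reads
\begin{equation}\label{green}
(F'(t,v)w,\chi)=(w,F'(t,v)^*\chi)+\int_{\partial\Omega}\chi\,\nu\cdot M\nabla w+\int_{\partial\Omega}w\,\mathcal{B}(t,v)\chi,
\end{equation}
where $\mathcal{B}(t,v)\chi=(\beta\cdot\nu)\chi-\nu\cdot M\nabla\chi$.

Take an $s$-stage Runge--Kutta method with matrix $A=(a_{ij})$, weights $b$ and nodes $c=A\one$, where $\one=(1,\dots,1)^T$. With $t_n=nk$ and the usual boundary values for the stages, it is given by
\begin{equation}\label{rk}
\begin{aligned}
U_n&=\one u_n+kA\,F(t_n+ck,U_n),\qquad U_n|_{\partial\Omega}=g(t_n+ck),\\
u_{n+1}&=u_n+k\,b^TF(t_n+ck,U_n),
\end{aligned}
\end{equation}
for $t_{n+1}\le T$. Functions and operators act on stage vectors componentwise, and products of two stage vectors include the sum over the stages. Let $R(z)=1+zb^T(I-zA)^{-1}\one$ and $R_\infty=1-b^TA^{-1}\one$. Our hypotheses on the method are these.
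\begin{enumerate}
\item[(R1)] For $\Re z\le0$, the matrix $I-zA$ is invertible and $|R(z)|\le1$. Besides, $A$ is invertible and $|R_\infty|<1$.
\item[(R2)] The method has classical order $p$ and, for some $1\le q<p$ and $\zeta\ge0$, it satisfies
\begin{align*}
C(q):&\quad Ac^{l-1}=c^l/l,&&1\le l\le q,\\
D(\zeta):&\quad \textstyle\sum_ib_ic_i^{l-1}a_{ij}=b_j(1-c_j^l)/l,&&1\le l\le\zeta,\ \ 1\le j\le s.
\end{align*}
\end{enumerate}
The defects in the next two conditions are denoted by
\begin{equation}\label{deltas}
\delta=\frac{c^{q+1}}{(q+1)!}-\frac{Ac^q}{q!},\qquad
\delta^*_j=\frac{b_j(1-c_j^{\zeta+1})}{(\zeta+1)!}-\sum_i\frac{b_ic_i^\zeta a_{ij}}{\zeta!}.
\end{equation}

Constant boundary data lead to a smaller layer. To cover this case, we set $\bar q=q+1$ if $\partial_t^{q+1}g\equiv0$ and $p\ge q+2$, and $\bar q=q$ otherwise. Thus $\bar q<p$. We define
\begin{equation}\label{pstar}
p^*=\min\{p,\ \bar q+\zeta+\tfrac52,\ 2\bar q+\kappa\},\qquad
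\kappa=\begin{cases}\infty&\text{for linear equations,}\\ 3/2&\text{for quasilinear equations,}\\ 1&\text{in general.}\end{cases}
\end{equation}

Hypotheses (A1)--(A2) and (R1)--(R2) are in force throughout, $k$ is small enough, and constants do not depend on $k$ or $n$. For smooth functions of $x$, the symbol $O(k^j)$ means a bound in every $C^l$ norm, uniformly in time, unless another norm is specified. For sequences we use $\|V\|_{\ell^r(X)}^r=k\sum_{t_{n+1}\le T}\|V_n\|_X^r$.

As in \cite{LO93}, we eliminate the grid values from the scheme. To a sequence of stage vectors $V_n$ we associate $v_0=0$, $v_{n+1}=R_\infty v_n+b^TA^{-1}V_n$ and
\begin{equation}\label{dk}
\partial_kV_n=\frac1kA^{-1}(V_n-\one v_n)=\frac1k\sum_{j=0}^n\Delta_jV_{n-j},
\end{equation}
where $\Delta_0=A^{-1}$ and $\Delta_j=-R_\infty^{j-1}A^{-1}\one b^TA^{-1}$ for $j\ge1$. These matrices decay geometrically, and
\begin{equation}\label{rkform}
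V_n=\one v_n+kA\,\partial_kV_n,\qquad v_{n+1}=v_n+k\,b^T\partial_kV_n.
\end{equation}
We will use \cite[Theorem 5.1]{KLL}: if the method is A-stable with invertible matrix, $1<r<\infty$, and $L_0$ has maximal $L^r$-regularity on a UMD space $X$, then the solution of $\partial_kV=L_0V+G$ satisfies
\begin{equation}\label{kll}
\|\partial_kV\|_{\ell^r(X)}+\|L_0V\|_{\ell^r(X)}\le C\|G\|_{\ell^r(X)},
\end{equation}
uniformly in the stepsize and the number of steps.

\begin{remark}\label{formal}
For a method of order $p$, the Taylor coefficients in $k$ of one step agree with those of the exact solution up to degree $p$. Both are B-series \cite[Section II.2]{HNW}, so this is an algebraic identity between expressions built from the derivatives of the vector field. It therefore holds for formal power series with coefficients in any vector space, as long as those derivatives are symmetric multilinear maps. We will apply it in $X=C^\infty(\overline\Omega)$ and in $X\times X'$, with time as an additional variable. No boundary condition is involved and no convergence of the series is needed.
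\end{remark}

\section{Local errors: the method without boundary conditions}

\subsection{Description of the technique}

The equation $U=\one u(t)+kAF(t+ck,U)$ has a unique solution in formal powers of $k$ with coefficients in $C^\infty(\overline\Omega)^s$. Let $\widehat U=\widehat U(t,k)$ be its truncation at degree $p$.

\begin{lemma}\label{outer}
The stages $\widehat U$ satisfy
\begin{align}
\widehat U&=\one u(t)+kAF(t+ck,\widehat U)+O(k^{p+1}),\label{o1}\\
u(t+k)&=u(t)+kb^TF(t+ck,\widehat U)+O(k^{p+1}),\label{o2}\\
u(t+ck)-\widehat U&=k^{q+1}\delta\,\partial_t^{q+1}u(t)+O(k^{q+2}).\label{o3}
\end{align}
\end{lemma}
\begin{proof}
The first formula holds by construction and the second one by Remark \ref{formal}. Because of $C(q)$,
$$
u(t+ck)=\one u(t)+kAF(t+ck,u(t+ck))+k^{q+1}\delta\,\partial_t^{q+1}u(t)+O(k^{q+2}).
$$
Subtracting (\ref{o1}) and comparing coefficients gives (\ref{o3}).
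\end{proof}

Put $\widehat U_n=\widehat U(t_n,k)$, $\hat u_0=u_0$ and $\hat u_{n+1}=R_\infty\hat u_n+b^TA^{-1}\widehat U_n$. By (\ref{o1})--(\ref{o2}), the values $u(t_n)$ satisfy this recursion up to $O(k^{p+1})$. As $|R_\infty|<1$,
\begin{equation}\label{uhat}
\hat u_n=u(t_n)+O(k^{p+1}).
\end{equation}
Let $E_n=U_n-\widehat U_n$ and $e_n=u_n-\hat u_n$, so that $e_n$ is the sequence associated with $E_n$ in (\ref{dk}). Then (\ref{rk}) is equivalent to
\begin{equation}\label{erreq}
\partial_kE_n=\bL_nE_n+N_n+\sigma_n,\qquad E_n|_{\partial\Omega}=g(t_n+ck)-\widehat U_n|_{\partial\Omega}=O(k^{\bar q+1}),
\end{equation}
where
\begin{align*}
\bL_n&=\mathrm{diag}\big(F'(t_n+c_ik,\widehat U_{n,i})\big),\\
N_n&=N_n(E)=F(t_n+ck,\widehat U_n+E_n)-F(t_n+ck,\widehat U_n)-\bL_nE_n,\\
\sigma_n&=F(t_n+ck,\widehat U_n)-k^{-1}A^{-1}(\widehat U_n-\one\hat u_n)=O(k^p).
\end{align*}
Order reduction thus enters only through the boundary values in (\ref{erreq}).

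\subsection{Local error of the adjoint problem}

Fix $\bar t=t_{\bar n}\le T$ and $\psi\in C_c^\infty(\Omega)$, and let $\phi$ be the solution of
\begin{equation}\label{adj}
-\phi'(t)=L(t)^*\phi(t),\qquad\phi(t)|_{\partial\Omega}=0,\qquad\phi(\bar t)=\psi.
\end{equation}
All compatibility conditions hold at $\bar t$. Hence $\phi$ is smooth on $[0,\bar t]\times\overline\Omega$, and each of its $C^l$ norms is bounded by some $C^m$ norm of $\psi$, uniformly in $\bar t$ \cite[Theorem IV.5.2]{LSU}. In what follows, each remainder which involves $\phi$ is proportional to such a norm of $\psi$.

For $0\le t<t+k\le\bar t$, let $\bL=\mathrm{diag}(F'(t+c_ik,\widehat U_i))$ and
\begin{equation}\label{Lam}
\Lambda=\Lambda(t,k)=\sum_{j=0}^{p+\zeta}(kA^T\bL^*)^j\,b\,\phi(t+k).
\end{equation}
Then
\begin{equation}\label{d0}
\Lambda=b\,\phi(t+k)+kA^T\bL^*\Lambda+O(k^{p+1}).
\end{equation}

\begin{lemma}\label{dual}
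The adjoint stages $\Lambda$ satisfy
\begin{gather}
\phi(t)=\phi(t+k)+k\one^T\bL^*\Lambda+O(k^{p+1}),\label{d1}\\
\sum_{i=1}^s\int_{\partial\Omega}\big(g(t+c_ik)-\widehat U_i\big)\,\mathcal{B}(t+c_ik,\widehat U_i)\Lambda_i=O(k^p),\label{d2}\\
\Lambda|_{\partial\Omega}=k^{\zeta+2}A^T\delta^*\,\big(L(t)^*\partial_t^{\zeta+1}\phi(t)\big)|_{\partial\Omega}+O(k^{\zeta+3})+O(k^{q+2}).\label{d3}
\end{gather}
The last remainder is absent for linear equations.
\end{lemma}
\begin{proof}
All expressions are smooth in $k$, so it suffices to compare Taylor coefficients. We may therefore replace $\widehat U$ and $\Lambda$ by the corresponding formal series, for which (\ref{o1}) and (\ref{d0}) are exact. With $X=C^\infty(\overline\Omega)$, define $B(t,v)\in X'$ by
$$
\langle B(t,v),\chi\rangle=\int_{\partial\Omega}(g(t)-v)\,\mathcal{B}(t,v)\chi,
$$
and consider the following system for $(v,\mu)\in X\times X'$:
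$$
v'=F(t,v),\qquad\langle\mu',\chi\rangle=\langle\mu,F'(t,v)^*\chi\rangle+\langle B(t,v),\chi\rangle\quad(\chi\in X).
$$
We start at time $t$ from $(u(t),\mu_0)$. The formal exact solution has $v=u$, so that $B$ vanishes along it. By (\ref{adj}), $\langle\mu(t+k),\phi(t+k)\rangle=\langle\mu_0,\phi(t)\rangle$.

In the formal Runge--Kutta step, the stages of $v$ are $\widehat U$. Those of $\mu$ are $\bmu=\one\mu_0+kA\dot\bmu$, and the result is $\mu_1=\mu_0+kb^T\dot\bmu$. Writing $\mathbf{B}=B(t+ck,\widehat U)$ and using (\ref{d0}),
\begin{align*}
\langle\mu_1-\mu_0,\phi(t+k)\rangle&=k\langle\dot\bmu,\Lambda\rangle-k\langle kA\dot\bmu,\bL^*\Lambda\rangle\\
&=k\langle\bmu,\bL^*\Lambda\rangle+k\langle\mathbf{B},\Lambda\rangle-k\langle\bmu-\one\mu_0,\bL^*\Lambda\rangle\\
&=k\langle\mu_0,\one^T\bL^*\Lambda\rangle+k\langle\mathbf{B},\Lambda\rangle.
\end{align*}
By Remark \ref{formal}, $\mu_1$ and $\mu(t+k)$ agree modulo $k^{p+1}$. Therefore
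$$
\big\langle\mu_0,\ \phi(t+k)+k\one^T\bL^*\Lambda-\phi(t)\big\rangle+k\langle\mathbf{B},\Lambda\rangle\equiv0\pmod{k^{p+1}}.
$$
The choice $\mu_0=0$ gives (\ref{d2}), and point evaluations then give (\ref{d1}).

For (\ref{d3}), we replace $\bL$ by $\widetilde\bL=\mathrm{diag}(L(t+c_ik))$ in (\ref{Lam}). By (\ref{o3}), this changes $\Lambda$ by $O(k^{q+2})$, and it changes nothing if the equation is linear. Up to $O(k^{\zeta+3})$, the result is the formal series $\widetilde\Lambda=(I-kA^T\widetilde\bL^*)^{-1}b\,\phi(t+k)$. Let $\Phi_i$ be the Taylor series of $b_i\phi(t+c_ik)$. From (\ref{adj}), the defect $\Xi=b\,\phi(t+k)+kA^T\widetilde\bL^*\Phi-\Phi$ has the components
$$
\Xi_j=\sum_{l\ge1}k^l\,\partial_t^l\phi(t)\Big[\frac{b_j(1-c_j^l)}{l!}-\sum_i\frac{b_ic_i^{l-1}a_{ij}}{(l-1)!}\Big].
$$
By $D(\zeta)$, the series $\Xi$ starts with $k^{\zeta+1}\delta^*\partial_t^{\zeta+1}\phi(t)$. All coefficients of $\Phi$ and $\Xi$ vanish on $\partial\Omega$. Since $\widetilde\Lambda=\Phi+\Xi+kA^T\widetilde\bL^*\Xi+O(k^{\zeta+3})$, formula (\ref{d3}) follows.
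\end{proof}

\section{Global errors: the whole domain}

\subsection{Stability}

We first study the linear problem
\begin{equation}\label{lin}
\partial_kV_n=\bL_nV_n+G_n.
\end{equation}
The next lemma is obtained by freezing the coefficients, much as in \cite{KuLL}.

\begin{lemma}\label{maxreg}
Let $(X_0,X_1)=(L^r,W^{2,r}\cap W_0^{1,r})$ with $1<r<\infty$, or let $(X_0,X_1)=(H^{-1},H_0^1)$ and $r=2$. For $G_n\in X_0^s$, problem (\ref{lin}) has a unique solution with $V_n\in X_1^s$, and
\begin{equation}\label{mr}
\|\partial_kV\|_{\ell^r(X_0)}+\|V\|_{\ell^r(X_1)}\le C\|G\|_{\ell^r(X_0)}.
\end{equation}
\end{lemma}
\begin{proof}
For large $\lambda$, the operator $L(t)-\lambda$ is an isomorphism from $X_1$ onto $X_0$ and has maximal $L^r$-regularity on $X_0$; see \cite{KW}. So it satisfies (\ref{kll}). The constant is locally bounded in $t$ by perturbation, and hence bounded on $[0,T]$.

Let $\Theta(m)$ be the left-hand side of (\ref{mr}) with the sums restricted to $n<m$. Take $k\le\eta\le1$ and $0<t_{m'}-t_m\le\eta$. We apply (\ref{kll}), for $n<m'$, to
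$$
\partial_kV_n=(L(t_m)-\lambda)V_n+G_n+(\bL_n-L(t_m)+\lambda)V_n.
$$
The indices $n<m$ of the last term contribute at most $C\Theta(m)$. For $m\le n<m'$, the norm of $\bL_n-L(t_m):X_1\to X_0$ is at most $C\eta$, and $\|V_n\|_{X_0}\le C\Theta(m')$ by (\ref{rkform}). Thus
$$
\Theta(m')\le C\|G\|_{\ell^r(X_0)}+C\Theta(m)+C\eta^{1/r}\Theta(m').
$$
We fix $\eta$ so small that the last term is absorbed. A bounded number of such steps then proves (\ref{mr}). Finally, the operator $(kA)^{-1}-\bL_n$ which has to be inverted at each step is Fredholm of index zero, and it is injective by the estimate just proved.
\end{proof}

From now on $r=2d+2$. Let $\varrho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near the boundary, and put $\varrho_k=\varrho+\sqrt k$. We use the norms
$$
\tn{V}=\|V\|_{\ell^r(W^{2,r})}+k\|V\|_{\ell^r(W^{3,r})},\qquad
\|V\|_*=\|V\|_{\ell^2(H^1)}+\|\varrho_k\D V\|_{\ell^2(L^2)}.
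$$
The inequality $\|w\|_{C^2}\le C\|w\|_{W^{2,r}}^{1-d/r}\|w\|_{W^{3,r}}^{d/r}$ and the loss of $k^{-1/r}$ from $\ell^r$ to $\ell^\infty$ give
\begin{equation}\label{emb}
\max_n\|V_n\|_{C^2(\overline\Omega)}\le Ck^{-1/2}\tn{V}.
\end{equation}
Moreover, $\varrho_k\ge\sqrt k$ and $\|w\|_{L^2(\partial\Omega)}^2\le C\|w\|_{L^2}\|w\|_{H^1}$, so that
\begin{equation}\label{trace}
\|\D V\|_{\ell^2(L^2)}\le k^{-1/2}\|V\|_*,\qquad\|\nabla V\|_{\ell^2(L^2(\partial\Omega))}\le Ck^{-1/4}\|V\|_*.
\end{equation}

\begin{lemma}\label{layerbound}
For $G_n\in(W^{1,r})^s$ and smooth boundary values $V_n|_{\partial\Omega}=O(k^{j+1})$, problem (\ref{lin}) has a unique solution, and
\begin{align}
\tn{V}&\le C\big(\|G\|_{\ell^r(L^r)}+k\|G\|_{\ell^r(W^{1,r})}+k^j\big),\label{s1}\\
\|V\|_*&\le C\big(\|\varrho_kG\|_{\ell^2(L^2)}+k^{j+3/4}\big).\label{s2}
\end{align}
The terms $k^j$ and $k^{j+3/4}$ are absent if the boundary values vanish.
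\end{lemma}
\begin{proof}
Assume first that the boundary values vanish. Elliptic regularity gives
$$
\|V_n\|_{W^{3,r}}\le C(\|\partial_kV_n\|_{W^{1,r}}+\|G_n\|_{W^{1,r}}+\|V_n\|_{L^r}),
$$
and $k\partial_k$ is bounded on $\ell^r(W^{1,r})$ by (\ref{dk}). Together with Lemma \ref{maxreg}, this proves (\ref{s1}).

By Hardy's inequality, $\|G_n\|_{H^{-1}}\le C\|\varrho G_n\|_{L^2}$. So the second case of Lemma \ref{maxreg} bounds $\|V\|_{\ell^2(H^1)}$. The sequence $\varrho_kV$ solves (\ref{lin}) with source $\varrho_kG_n+[\varrho_k,\bL_n]V_n$, and the commutator is a first-order operator with bounded coefficients. The first case of Lemma \ref{maxreg}, with exponent $2$, bounds $\|\varrho_kV\|_{\ell^2(H^2)}$, and (\ref{s2}) follows.

In general, let $\Gamma_n=O(k^{j+1})$ be the harmonic extension of the boundary values. Put $Z_n=\Gamma_ne^{-\varrho/\sqrt k}$ and $H_n=\partial_kZ_n-\bL_nZ_n$. Then, pointwise,
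$$
k^{-1/2}(|Z_n|+|\nabla Z_n|)+|\D Z_n|+|H_n|+\sqrt k\,(|\nabla\D Z_n|+|\nabla H_n|)\le Ck^je^{-\varrho/\sqrt k}.
$$
The $L^2$ norms of $e^{-\varrho/\sqrt k}$ and $\varrho_ke^{-\varrho/\sqrt k}$ are $O(k^{1/4})$ and $O(k^{3/4})$, respectively. It only remains to apply the first part to $V-Z$.
\end{proof}

\subsection{Existence of the numerical solution and size of the layer}

\begin{theorem}\label{exist}
There is $c_0>0$ such that, for small $k$, the scheme (\ref{rk}) has exactly one solution with $\tn{E}\le c_0k^{1/2}$. It satisfies
\begin{equation}\label{Ebounds}
\max_n\|E_n\|_{C^2(\overline\Omega)}\le Ck^{1/2},\qquad\|E\|_*\le Ck^{\bar q+3/4},\qquad\|\varrho_kN\|_{\ell^1(L^1)}\le Ck^{2\bar q+\kappa},
\end{equation}
where $k^\infty=0$.
\end{theorem}
\begin{proof}
On the ball $\tn{E}\le c_0k^{1/2}$ we have $\|E_n\|_{C^2}\le Cc_0$ by (\ref{emb}). For $E,\widetilde E$ in this ball, $N_n(E)-N_n(\widetilde E)$ is the product of $\D(E_n-\widetilde E_n)$ and a smooth function of $(x,\D E_n,\D\widetilde E_n)$ which vanishes when its last two arguments do. We differentiate this product once and bound, in each term, a factor without third derivatives by (\ref{emb}). This yields
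\begin{multline*}
\|N(E)-N(\widetilde E)\|_{\ell^r(L^r)}+k\|N(E)-N(\widetilde E)\|_{\ell^r(W^{1,r})}\\
\le Ck^{-1/2}(\tn{E}+\tn{\widetilde E})\,\tn{E-\widetilde E}.
\end{multline*}
Consider the map which takes $E$ to the solution of (\ref{lin}) with $G=N(E)+\sigma$ and the boundary values in (\ref{erreq}). By (\ref{s1}), its Lipschitz constant is at most $1/2$ if $c_0$ is small, and the image of $0$ has norm at most $Ck^{\bar q}$. As $\bar q\ge1$, it is a contraction of the ball for small $k$. The fixed point satisfies $\tn{E}\le Ck^{\bar q}$, and (\ref{emb}) gives the first bound.

Consequently,
\begin{equation}\label{Nbound}
|N_n|\le C|\D E_n|^2\le Ck^{1/2}|\D E_n|.
\end{equation}
From (\ref{s2}) we get $\|E\|_*\le C(k^{1/2}\|E\|_*+k^p+k^{\bar q+3/4})$, which proves the second bound because $p\ge\bar q+1$.

By (\ref{Nbound}) and (\ref{trace}), $\|\varrho_kN\|_{\ell^1(L^1)}\le Ck^{-1/2}\|E\|_*^2\le Ck^{2\bar q+1}$. For a quasilinear equation, $|N_n|\le C(|E_n|+|\nabla E_n|)|\D E_n|$, and the bound improves to $C\|E\|_*^2\le Ck^{2\bar q+3/2}$. For a linear one, $N=0$.
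\end{proof}

In the sequel, $u_n$ always denotes this solution.

\section{Global errors: the interior of the domain}

\subsection{Errors in smooth functionals}

Let $\Lambda_n=\Lambda(t_n,k)$, and let $M_{n,i}$ be the matrix $M$ of $F'(t_n+c_ik,\widehat U_{n,i})$.

\begin{theorem}\label{weak}
There is an integer $m$ such that, for $t_{\bar n}\le T$ and $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{repr}
(e_{\bar n},\psi)=k\sum_{n<\bar n}\Big[\sum_{i=1}^s\int_{\partial\Omega}\Lambda_{n,i}\,\nu\cdot M_{n,i}\nabla E_{n,i}+(N_n,\Lambda_n)\Big]+O(k^p\|\psi\|_{C^m}).
\end{equation}
Moreover,
\begin{equation}\label{weakbound}
|(e_{\bar n},\psi)|\le Ck^{p^*}\|\psi\|_{C^m}.
\end{equation}
By (\ref{uhat}), both formulas also hold for $u_{\bar n}-u(t_{\bar n})$.
\end{theorem}
\begin{proof}
We normalize $\|\psi\|_{C^m}=1$, with $m$ large enough for the remainders below. The functions $e_n$ and $k\partial_kE_n$ are uniformly bounded by (\ref{dk}) and (\ref{Ebounds}). Using (\ref{rkform}) and (\ref{d0}),
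\begin{align*}
(e_{n+1}-e_n,\phi(t_{n+1}))&=k(\partial_kE_n,b\,\phi(t_{n+1}))\\
&=k(\partial_kE_n,\Lambda_n)-k(E_n-\one e_n,\bL_n^*\Lambda_n)+O(k^{p+1}).
\end{align*}
We insert (\ref{erreq}) in the first term and (\ref{d1}) in the one which contains $e_n$. As $\sigma_n=O(k^p)$,
\begin{multline*}
(e_{n+1},\phi(t_{n+1}))-(e_n,\phi(t_n))\\
=k\big[(\bL_nE_n,\Lambda_n)-(E_n,\bL_n^*\Lambda_n)+(N_n,\Lambda_n)\big]+O(k^{p+1}).
\end{multline*}
Now we apply (\ref{green}). Since $E_n=g(t_n+ck)-\widehat U_n$ on $\partial\Omega$, the last integral of (\ref{green}) produces exactly the left-hand side of (\ref{d2}), which is $O(k^p)$. Summation over $n$ gives (\ref{repr}).

By (\ref{trace}) and (\ref{Ebounds}), $\|\nabla E\|_{\ell^2(L^2(\partial\Omega))}\le Ck^{\bar q+1/2}$. By (\ref{d3}), the boundary integrals in (\ref{repr}) therefore contribute $O(k^{\bar q+\zeta+5/2})$ and, for nonlinear equations, an additional $O(k^{\bar q+q+5/2})$. The latter is $O(k^{2\bar q+3/2})$ because $\bar q\le q+1$. Finally, $\Lambda_n$ is bounded in $C^1$ and is $O(k^2)$ on $\partial\Omega$, so that $|\Lambda_n|\le C\varrho_k$. Hence the terms with $N_n$ contribute $O(k^{2\bar q+\kappa})$ by (\ref{Ebounds}).
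\end{proof}

\subsection{Pointwise errors}

We can now prove the main result.

\begin{theorem}\label{main}
Assume (A1)--(A2) and (R1)--(R2), and let $p^*$ be given by (\ref{pstar}). For every open set $\omega$ with $\overline\omega\subset\Omega$, there is a constant $C$ such that, for small $k$,
$$
\max_{t_n\le T}\ \sup_{\omega}\big(|u_n-u(t_n)|+|\nabla u_n-\nabla u(t_n)|\big)\le Ck^{p^*}.
$$
\end{theorem}
\begin{proof}
It suffices to consider concentric balls $B_a$ of radii $a_0\le a\le a_1\le1$, with $\overline{B_{a_1}}\subset\Omega$, and to prove the bound on $B_{a_0}$.

We first transfer (\ref{weakbound}) to the stages. Iterating $E_n=\one e_n+kA(\bL_nE_n+N_n+\sigma_n)$ in the sense of distributions,
$$
E_n=\sum_{j=0}^{p-1}(kA\bL_n)^j\big(\one e_n+kA(N_n+\sigma_n)\big)+(kA\bL_n)^pE_n.
$$
We test this with $\psi\in C_c^\infty(B_{a_1})$ and move the operators onto $\psi$. By (\ref{Ebounds}), $E_n$ is bounded and $k\|N_n\|_{L^1(B_{a_1})}\le Ck^{2\bar q+\kappa}$. So (\ref{weakbound}) gives
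\begin{equation}\label{weakstage}
|(E_{n,i},\psi)|\le Ck^{p^*}\|\psi\|_{C^{m+2p}}.
\end{equation}

Next, put
$$
\Psi(a)=\|E\|_{\ell^r(W^{2,r}(B_a))}+\|\partial_kE\|_{\ell^r(L^r(B_a))}.
$$
For $a_0\le a<a+2h\le a_1$, choose $\chi\in C_c^\infty(B_{a+h})$ with $\chi=1$ on $B_a$ and $|\nabla^j\chi|\le Ch^{-j}$. The sequence $\chi E$ solves (\ref{lin}) with vanishing boundary values and source $\chi(N_n+\sigma_n)+[\chi,\bL_n]E_n$. By Lemma \ref{maxreg} and (\ref{Nbound}),
$$
\Psi(a)\le C\big(k^{1/2}\Psi(a+h)+k^p+h^{-2}\|E\|_{\ell^r(W^{1,r}(B_{a+h}))}\big).
$$
We split $E_n$ into its mollification at a scale $\varepsilon<h$, which is bounded by (\ref{weakstage}), and the rest. With $l=m+2p+d+1$,
$$
\|E_n\|_{W^{1,r}(B_{a+h})}\le C\varepsilon\|E_n\|_{W^{2,r}(B_{a+2h})}+C\varepsilon^{-l}k^{p^*}.
$$
Taking for $\varepsilon$ a small fixed multiple of $h^2$, we obtain for small $k$
$$
\Psi(a)\le\tfrac12\Psi(a+2h)+Ch^{-2l-2}k^{p^*}.
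$$
We iterate this inequality, starting at $a_0$, with $2h_j=(a_1-a_0)(1-\vartheta)\vartheta^j$ and $\vartheta^{2l+2}=3/4$ (cf. \cite[Lemma 6.1]{Gi}). The resulting geometric series converges and $\Psi(a_1)$ is finite. Hence $\Psi(a_0)\le Ck^{p^*}$.

By the recursion for $e_n$ and (\ref{rkform}), the piecewise linear interpolant in time of $e_n$ is then $O(k^{p^*})$ in $L^r(W^{2,r}(B_{a_0}))\cap W^{1,r}(L^r(B_{a_0}))$. As $r>d+2$, this space is embedded in $C(W^{1,\infty}(B_{a_0}))$; see \cite[Lemma 3.1]{KuLL}. The proof is completed by (\ref{uhat}).
\end{proof}

\begin{remark}
For $s\ge2$, the Radau IIA, Radau IA and Lobatto IIIC methods satisfy (R1)--(R2), with $(p,q,\zeta)$ equal to
$$
(2s-1,\,s,\,s-1),\qquad(2s-1,\,s-1,\,s),\qquad(2s-2,\,s-1,\,s-1),
$$
respectively \cite[Section IV.5]{HW}. In all three cases $p^*=p$, for every equation which satisfies (A1)--(A2). The same is true of every method with $p\le3$ which satisfies (R1)--(R2). Gauss methods are not covered, since they have $|R_\infty|=1$.
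\end{remark}

\begin{remark}
If the equation is linear and $L$ does not depend on time, then $(L^*)^j\phi=(-\partial_t)^j\phi$ vanishes on $\partial\Omega$, and so does $\Lambda$. The whole sum in (\ref{repr}) disappears, and the proof gives interior order $p$ for every method which satisfies (R1)--(R2), in agreement with \cite{LOint}.
\end{remark}

\section{Examples: sharpness of the estimates}

We show analytically that the exponents $q+\zeta+5/2$, $2q+3/2$ and $2q+1$ are attained. The examples have $\bar q=q$; we do not claim sharpness when $\bar q=q+1$. In this section $p\ge q+2$ and $T=\bar nk$.

\subsection{The leading error term in one dimension}

On $\Omega=(0,1)$ we consider
\begin{equation}\label{model}
u_t=u_{xx}+(1-x)\,\mathcal{H}+g'(t),\qquad u(t,0)=u(t,1)=g(t),\qquad u(0,x)=g(0),
\end{equation}
with a smooth scalar function $g$ and one of the choices
$$
\text{(a)}\ \ \mathcal{H}=t\,u_x,\qquad\text{(b)}\ \ \mathcal{H}=u_xu_{xx},\qquad\text{(c)}\ \ \mathcal{H}=u_{xx}^2.
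$$
These equations are linear, quasilinear and fully nonlinear, respectively. The solution is $u=g(t)$, and $\widehat U$ does not depend on $x$. Thus the entries of $\bL_n$ are $\partial_x^2+(t_n+c_ik)(1-x)\partial_x$ in case (a), and $\partial_x^2$ in cases (b) and (c).

The layer is described by the matrix
$$
\Delta=\sum_{j\ge0}\Delta_j=A^{-1}-\frac{A^{-1}\one b^TA^{-1}}{1-R_\infty}.
$$
Since $b^T\Delta=0$, the subspace $b^\perp=\{y:b^Ty=0\}$ is invariant. It contains $\delta$, because $p\ge q+2$. On $b^\perp$, the matrix $\Delta$ has no eigenvalue $z\le0$. Indeed, $\Delta y=zy$ implies $y=\eta(I-zA)^{-1}\one$ for some scalar $\eta$. Then $0=b^Ty=\eta(R(z)-1)/z$, which is to be read as $0=\eta$ if $z=0$. For $z<0$ we have $|R(z)|<1$ by the maximum principle. So $\eta=0$ in both cases.

The principal square root $S$ of $\Delta|_{b^\perp}$ is therefore real and has its spectrum in $\Re z>0$. The profile $Y(\xi)=e^{-\xi S}\delta$ decays exponentially and satisfies $Y''=\Delta Y$. We define three constants, which depend only on the method:
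$$
K_a=\delta^{*T}AS\delta,\qquad K_b=\sum_ib_i\int_0^\infty Y_i'(\xi)^2\,d\xi,\qquad K_c=\sum_ib_i\int_0^\infty\xi\,Y_i''(\xi)^2\,d\xi.
$$

\begin{lemma}\label{profile}
Let $W_n(x)=k^{q+1}g^{(q+1)}(t_n)\big[Y(x/\sqrt k)+Y((1-x)/\sqrt k)\big]$. Then
$$
\|E-W\|_*\le Ck^{q+5/4}.
$$
\end{lemma}
\begin{proof}
By (\ref{o3}), $E_n-W_n=O(k^{q+2})$ on the boundary. Choose $\theta\in(|R_\infty|,1)$. For some $\alpha>0$, formula (\ref{dk}) and the smoothness of $g$ give
$$
|\partial_kW_n-k^{-1}\Delta W_n|\le C(k+\theta^n)k^qe^{-\alpha\varrho/\sqrt k}.
$$
Since $\partial_x^2W_n=k^{-1}\Delta W_n$, we also have
$$
|\bL_nW_n-k^{-1}\Delta W_n|\le Ck^{q+1/2}e^{-\alpha\varrho/\sqrt k}.
$$
As $k\sum_n\theta^{2n}\le Ck$, it follows that $\|\varrho_k(\partial_kW-\bL W)\|_{\ell^2(L^2)}\le Ck^{q+5/4}$. The same bound holds for $\varrho_kN$, by (\ref{Ebounds})--(\ref{Nbound}), and for $\varrho_k\sigma$. We conclude by applying (\ref{s2}) to $E-W$ with $j=q+1$.
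\end{proof}

\begin{theorem}\label{expansion}
Let $\psi\in C_c^\infty(0,1)$, let $\phi$ solve (\ref{adj}) with $\bar t=T$, and put $J(t)=\phi_x(t,0)$ and $\mathcal{E}=(u_{\bar n}-u(T),\psi)$. In the three cases of (\ref{model}),
\begin{align*}
\text{\rm(a)}\quad\mathcal{E}&=(\zeta+1)K_a\,k^{q+\zeta+5/2}\int_0^Tg^{(q+1)}J^{(\zeta)}\,dt+O(k^{q+\zeta+3}+k^p),\\
\text{\rm(b)}\quad\mathcal{E}&=-\tfrac12K_b\,k^{2q+3/2}\int_0^T(g^{(q+1)})^2J\,dt+O(k^{2q+2}+k^p),\\
\text{\rm(c)}\quad\mathcal{E}&=K_c\,k^{2q+1}\int_0^T(g^{(q+1)})^2J\,dt+O(k^{2q+3/2}+k^p).
\end{align*}
\end{theorem}
\begin{proof}
In case (a), $N=0$ and $L(t)^*w=w_{xx}-t((1-x)w)_x$. We differentiate (\ref{adj}) $\zeta+1$ times in $t$ and evaluate on the boundary, where all time derivatives of $\phi$ vanish. This gives
$$
L(t)^*\partial_t^{\zeta+1}\phi=(\zeta+1)(1-x)\,\partial_t^\zeta\phi_x,\qquad x=0,1.
$$
Hence, by (\ref{d3}),
$$
\Lambda_n(0)=(\zeta+1)k^{\zeta+2}J^{(\zeta)}(t_n)A^T\delta^*+O(k^{\zeta+3}),\qquad\Lambda_n(1)=O(k^{\zeta+3}).
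$$
By Lemma \ref{profile} and (\ref{trace}), the outer normal derivative of $E_n$ at either endpoint is $k^{q+1/2}g^{(q+1)}(t_n)S\delta$, up to an error which is $O(k^{q+1})$ in $\ell^2$. Inserting this in (\ref{repr}) produces a Riemann sum of the stated integral.

In cases (b) and (c), $\Lambda_n$ vanishes on the boundary because $\partial_x^{2j}\phi$ does. So only $k\sum_n(N_n,\Lambda_n)$ remains in (\ref{repr}). Here $N_n=(1-x)E_{n,x}E_{n,xx}$ in case (b) and $N_n=(1-x)E_{n,xx}^2$ in case (c). Since $|\Lambda_n|\le C\varrho_k$, replacing $E$ by $W$ causes an error of at most
$$
C\|E-W\|_*(\|E\|_*+\|W\|_*)\le Ck^{2q+2}
$$
in case (b). By (\ref{trace}), the error is at most $Ck^{2q+3/2}$ in case (c). Furthermore, pointwise,
$$
(1-x)\Lambda_{n,i}(x)=\begin{cases}b_iJ(t_n)\,x+O(x^2+k),&x\le1/2,\\ O((1-x)^2+k),&x\ge1/2.\end{cases}
$$
We substitute $x=\sqrt k\,\xi$ on the left half and $1-x=\sqrt k\,\xi$ on the right one. The remainders contribute errors of the sizes just found. The main part of $(N_n,\Lambda_n)$ is $g^{(q+1)}(t_n)^2J(t_n)$ times
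$$
k^{2q+3/2}\sum_ib_i\int_0^\infty\xi Y_i'Y_i''\,d\xi\qquad\text{or}\qquad k^{2q+1}\sum_ib_i\int_0^\infty\xi(Y_i'')^2\,d\xi,
$$
respectively. An integration by parts shows that the first sum equals $-K_b/2$.
\end{proof}

\begin{remark}\label{hopf}
The function $J$ does not depend on $g$. If $\psi\ge0$ and $\psi\not\equiv0$, Hopf's lemma gives $J(t)>0$ for $t<T$. With $g(t)=t^{q+1}$, the integrals in (b) and (c) are then positive, and so is that in (a) if $\zeta=0$. For any $\zeta$, the function $J$ vanishes to infinite order at $T$. Thus $J^{(\zeta)}\not\equiv0$, and the integral in (a) is nonzero for some polynomial $g$. Consequently, each exponent is attained whenever it is smaller than $p$ and the corresponding constant $K_a$, $K_b$ or $K_c$ is nonzero.
\end{remark}

\subsection{A linear problem}

We take the L-stable SDIRK method of order $4$ in \cite[Section IV.6]{HW}, for which
$$
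A=\begin{pmatrix}
1/4&&&&\\ 1/2&1/4&&&\\ 17/50&-1/25&1/4&&\\ 371/1360&-137/2720&15/544&1/4&\\ 25/24&-49/48&125/16&-85/12&1/4
\end{pmatrix}
$$
and $b^T$ is the last row of $A$. It has $q=1$ and $\zeta=0$.

\begin{theorem}\label{sdirk}
Apply this method to
$$
u_t=u_{xx}+t(1-x)u_x+2t,\qquad u(t,0)=u(t,1)=t^2,\qquad u(0,x)=0.
$$
For every open interval $\omega\ne\emptyset$ with $\overline\omega\subset(0,1)$, there are $C_1,C_2>0$ such that, for small $k$,
$$
C_1k^{7/2}\le\sup_\omega|u_{\bar n}-u(T)|\le C_2k^{7/2}.
$$
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{main}. For the lower one we take $\psi\ge0$ with support in $\omega$. By Theorem \ref{expansion} and Remark \ref{hopf}, it suffices to prove that $K_a\ne0$. From (\ref{deltas}),
$$
\delta=\Big(-\frac1{32},-\frac1{32},-\frac{33}{800},-\frac{31}{680},0\Big)^T,\qquad\delta^*=\frac1{128}(6,27,-25,0,-8)^T,
$$
so that $\delta^{*T}\one=\delta^{*T}\delta=0$. The integral formula for the square root gives
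$$
K_a=\frac2\pi\int_0^\infty\delta^{*T}Aw\,d\lambda,\qquad w=\Delta y,\quad y=(\Delta-z)^{-1}\delta,\quad z=-\lambda^2.
$$
Here $w=\delta+zy$, and $Aw=y-\eta\one$ for some scalar $\eta$. Therefore
$$
\delta^{*T}Aw=\frac{\delta^{*T}w}{z},\qquad w=(I-zA)^{-1}(\delta+z\eta\one),
$$
and $\eta$ is determined by $b^Tw=0$.

Write $A=(I+A_1)/4$, with $A_1$ nilpotent, and put $v=z/(4-z)\in(-1,0)$. Then $(I-zA)^{-1}=(1+v)(I-vA_1)^{-1}$ and $z=4v/(1+v)$. The form $\Pi(y_1,y_2)=\sum_{j=0}^4v^j\,y_1^TA_1^jy_2$ takes the values
\begin{align*}
\Pi(b,\one)&=(1+v)\Big(1-\frac{v^2}3\Big)+\frac{v^4}4,&\Pi(b,\delta)&=\frac{v^2(1+v)(7-3v)}{384},\\
\Pi(\delta^*,\one)&=\frac{v^3(7-3v)}{48},&\Pi(\delta^*,\delta)&=-\frac{v(9+3v+7v^2-3v^3)}{1536}.
\end{align*}
It follows that
$$
\delta^{*T}Aw=\frac{(1+v)^2}{4v}\Big[\Pi(\delta^*,\delta)-\frac{\Pi(\delta^*,\one)\Pi(b,\delta)}{\Pi(b,\one)}\Big]=-\frac{(1+v)^2(9+12v+7v^2)}{6144\,\Pi(b,\one)}.
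$$
The quadratic $9+12v+7v^2$ has no real zeros, and $\Pi(b,\one)>0$ on $(-1,0)$. The integrand is thus negative, and $K_a<0$.
\end{proof}

\subsection{Nonlinear problems}

\begin{theorem}\label{positive}
Suppose that the method has positive weights, that $\delta\ne0$ and that $p\ge2q+2$. Apply it to (\ref{model}) with $g(t)=t^{q+1}$. On every nonempty open subinterval of $(0,1)$, the maximum error at time $T$ is at least a positive multiple of $k^{2q+3/2}$ in case (b), and of $k^{2q+1}$ in case (c). For every $q\ge1$, there is such a method with $\zeta=q+1$, for which these bounds match those of Theorem \ref{main}.
\end{theorem}
\begin{proof}
Since $S$ is invertible on $b^\perp$ and $\delta\neq0$, neither $Y'$ nor $Y''$ vanishes identically. So $K_b,K_c>0$, and the lower bounds follow from Theorem \ref{expansion} and Remark \ref{hopf}.

To construct the methods, we use the $W$-transformation \cite[Section IV.5]{HW}. Take the Gauss nodes and weights with $s=q+2$, and let $P$ be the matrix of values at the nodes of the first $s$ orthonormal Legendre polynomials on $[0,1]$. Put $A=PXP^{-1}$. For the Gauss method, the nonzero entries of $X$ are
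$$
X_{11}=\tfrac12,\qquad X_{j+1,j}=-X_{j,j+1}=\xi_j=\frac1{2\sqrt{4j^2-1}}.
$$
We change only two entries, by setting $X_{s,s-1}=2\xi_{s-1}$ and $X_{ss}=1$. The first $q$ columns and the first $q+1$ rows are unchanged, whereas column $q+1$ is not. Hence $C(q)$ and $D(q+1)$ hold and $\delta\ne0$. By Butcher's theorem \cite[Theorem IV.5.1]{HW}, the order is at least $2q+2$.

It remains to check (R1). Conjugation with $\mathrm{diag}(1,\dots,1,\sqrt2)$ turns $X$ into an irreducible tridiagonal matrix $\widetilde X$ with
$$
\widetilde X+\widetilde X^T=\mathrm{diag}(1,0,\dots,0,2).
$$
The last component of an eigenvector of $\widetilde X$ cannot vanish, so all eigenvalues have positive real part. Let $\epsilon_1$ be the first unit vector and $y=(I-z\widetilde X)^{-1}\epsilon_1$. Then $R(z)=1+zy_1$ and
$$
|R(z)|^2=1+2\,\Re z\,|y|^2-2|z|^2|y_s|^2.
$$
This proves A-stability. Letting $z\to\infty$, we get $R_\infty^2=1-2(\widetilde X^{-1}\epsilon_1)_s^2$. That component is nonzero, again by irreducibility, and so $|R_\infty|<1$.
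\end{proof}

A classical instance is Crouzeix's A-stable SDIRK method with three stages and order $4$ \cite[Section IV.6]{HW}. It has positive weights, $q=1$, $\delta\ne0$ and $R_\infty\approx-0.63$. By Theorems \ref{main} and \ref{positive}, its interior order is exactly $7/2$ for the quasilinear problem (b) and exactly $3$ for the fully nonlinear problem (c).

\end{document}
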